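\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand{\G}{{\mathscr G}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Nonlinear resolvents on unbounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0pt
\parskip 4pt

\begin{abstract}
We determine the convex domains in $\C^n$ on which every infinitesimal generator has nonlinear resolvents for all times: they are exactly those which contain no sector of a complex line. On an arbitrary hyperbolic convex domain we find the exact interval of existence of the resolvents and show that they form a decreasing Loewner chain there. This interval can be bounded only if the semigroup tends to infinity exponentially fast. In the plane, its length is the reciprocal of the exponential growth rate. In higher dimensions it can be larger as well as smaller.
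\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $D\subset\C^n$ be a convex domain and let $G$ be the infinitesimal generator of a continuous semigroup $(F_s)_{s\ge0}$ of holomorphic self-maps of $D$. A \textit{nonlinear resolvent} of $G$ at time $t\ge0$ is a holomorphic map $J_t:D\to D$ such that $z=J_t(w)$ solves
\begin{equation}\label{res}
w=z-tG(z)
\end{equation}
for every $w\in D$. The resolvent equation is closely tied to the initial value problem
\begin{equation}\label{pde}
\frac{\partial}{\partial t}f_t(z)=f_t'(z)\cdot G(f_t(z)),\qquad f_0(z)=z\in D.
\end{equation}

For bounded $D$, Reich and Shoikhet \cite{RS97} proved that the resolvents exist for all $t\ge0$. Hotta, Schlei{\ss}inger and Sugawa \cite[Theorem 1.1]{HSS24} showed that they then form a decreasing Loewner chain and give the only solution of \eqref{pde}. For the chain property on the disk and on balls, see \cite{ESS20}, \cite{GHK20} and \cite{HK23}.

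On unbounded domains the resolvents may cease to exist, as $G(z)=z$ on a half-plane shows. Three results on this problem, all for $n=1$, are obtained in \cite[Theorems 1.4, 1.5 and 3.3]{HSS24}. The resolvents exist for all times if $D\ne\C$ and the Denjoy-Wolff point is finite. On the upper half-plane with Denjoy-Wolff point $\infty$, they exist exactly for $t<1/b$, where $b=\lim_{y\to\infty}G(iy)/(iy)$. For strips, a sufficient condition is given.

We treat all convex domains in all dimensions. By a \textit{sector} we mean a set of the form
\[
\{p+\zeta v:\ \zeta\in\C\setminus\{0\},\ |\arg\zeta|<\eps\},\qquad p,v\in\C^n,\ v\ne0,\ \eps>0.
\]
Our first result replaces boundedness in \cite[Theorem 1.1]{HSS24} by a condition which is necessary and sufficient.

\begin{theorem}\label{thm:sector}
For a convex domain $D\subset\C^n$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $D$ contains no sector.
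\item[(b)] Every infinitesimal generator on $D$ has nonlinear resolvents for all $t\ge0$.
\item[(c)] For every infinitesimal generator on $D$, problem \eqref{pde} has a solution on $[0,\infty)$.
\end{enumerate}
In this case the solution of \eqref{pde} is unique, consists of the resolvents, and is a decreasing Loewner chain.
\end{theorem}

A domain with sectors is still Kobayashi hyperbolic as long as it contains no complex line. On such a domain, solvability of \eqref{res} for one point $w$ turns out to imply solvability for all $w$. Put
\[
T=T(G):=\sup\{t\ge0:\ z-tG(z)\in D\text{ for some }z\in D\}\in(0,\infty].
\]

\begin{theorem}\label{thm:exist}
Let $D\subset\C^n$ be a convex domain containing no complex line and let $G$ be an infinitesimal generator on $D$.
\begin{enumerate}
\item[(1)] For $0\le t<T$, equation \eqref{res} has exactly one solution $z=J_t(w)\in D$ for each $w\in D$, and $J_t$ is holomorphic. For $t\ge T$, it has no solution for any $w\in D$.
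\item[(2)] The family $(J_t)_{0\le t<T}$ is a decreasing Loewner chain and solves \eqref{pde}. If $(f_t)_{0\le t<S}$ is any solution of \eqref{pde}, then $S\le T$ and $f_t=J_t$.
\end{enumerate}
\end{theorem}

The conclusion fails on every convex domain which contains a complex line, see Example \ref{ex:line}.

Next we compare $T$ with the dynamics. Let $k$ be the Kobayashi distance of $D$, normalized so that the disk has curvature $-1$. We define the \textit{divergence rate} (cf.\ \cite{AB16}) and the \textit{growth rate} of the semigroup by
\[
\lambda=\lim_{s\to\infty}\frac{k(z,F_s(z))}{s},\qquad
\omega=\liminf_{s\to\infty}\frac{\log(1+\|F_s(z)\|)}{s}.
\]
Neither depends on $z\in D$. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{thm:growth}
Let $D\subset\C^n$ be a convex domain containing no complex line. There is a constant $M\ge1$, depending only on $D$, such that every infinitesimal generator on $D$ satisfies
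\[
T\ge\max\Big\{\frac1\lambda,\ \frac1{M\omega}\Big\}.
\]
In particular, the resolvents exist for all $t\ge0$ unless every orbit tends to $\infty$ exponentially fast.
\end{theorem}

Thus the theorem on finite Denjoy-Wolff points extends to $\C^n$, and bounded orbits may be replaced by orbits of subexponential growth. The linear theory suggests the identity $T=1/\omega$. We prove it for $n=1$. The \textit{opening angle} $\alpha\in[0,\pi]$ of a convex domain $D\subsetneq\C$ is the supremum of the angles of the sectors in $D$, with $\alpha=0$ if there are none.

\begin{theorem}\label{thm:plane}
Let $D\subsetneq\C$ be a convex domain with opening angle $\alpha$ and let $G$ be an infinitesimal generator on $D$. Then $T=1/\omega$. If $\alpha>0$ and the Denjoy-Wolff point is $\infty$, then
\[
T=\frac{\pi}{\alpha\lambda},
\]
and otherwise $T=\infty$.
\end{theorem}

This contains the three one-dimensional existence results quoted above; for the half-plane, $\alpha=\pi$ and $\lambda=b$. In higher dimensions the identity $T=1/\omega$ is false. We have $T=\infty$ and $\omega=1$ in Example \ref{ex:long}, and $T<1/\omega$ in Example \ref{ex:short}. So Theorem \ref{thm:growth} has no converse, and the constant $M$ cannot be omitted. We do not determine its best value for $n\ge2$.

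The material is arranged in the following way.
\begin{itemize}
\item Section \ref{sec:geo} collects facts on convex domains and proves a monotonicity lemma along complex geodesics, on which all four theorems rest.
\item Theorem \ref{thm:exist} is proved in Section \ref{sec:exist} and Theorem \ref{thm:growth} in Section \ref{sec:growth}.
\item In Section \ref{sec:sector} we use both to prove Theorem \ref{thm:sector}.
\item Section \ref{sec:plane} contains the proof of Theorem \ref{thm:plane} and the two counterexamples.
\end{itemize}

\section{Semigroups and complex geodesics}\label{sec:geo}

We write $I$ for the identity, $f'$ for the Jacobian matrix of $f$, and $\G(D)$ for the set of infinitesimal generators on $D$. Thus a holomorphic map $G:D\to\C^n$ belongs to $\G(D)$ if, for each $z\in D$, the solution $u(s)=F_s(z)$ of $u'=G(u)$, $u(0)=z$, exists in $D$ for all $s\ge0$. We use two models of the disk,
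\[
\Sigma=\{\sigma\in\C:|\Im\sigma|<\pi/2\}\qquad\text{and}\qquad \Pi=\exp(\Sigma)=\{\xi\in\C:\Re\xi>0\},
\]
with the hyperbolic metrics $|d\sigma|/\cos(\Im\sigma)$ and $|d\xi|/\Re\xi$.

The \textit{recession cone} of a convex domain $D$ is
\[
C_D=\{v\in\C^n: D+sv\subset D\text{ for all }s\ge0\}.
\]
It is a closed convex cone, and it contains the limit of every convergent sequence $x_j/\rho_j$ with $x_j\in\overline D$ and $\rho_j\to+\infty$, see \cite[Section 8]{Roc70}.

In the rest of this section, $D$ is a convex domain containing no complex line. Then $D$ is complete hyperbolic, so closed $k$-balls are compact, see \cite{Bar80} and \cite[Theorem 1.1]{BS09}. Recall that holomorphic maps do not increase Kobayashi distances, and that the Kobayashi distance of a product is the maximum of the distances of the factors. The following estimates are standard.

\begin{lemma}\label{lem:convex}
Let $x,x',y,y',z\in D$.
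\begin{enumerate}
\item[(i)] For $0\le\eps\le1$, we have $k((1-\eps)x+\eps y,(1-\eps)x'+\eps y')\le\max\{k(x,x'),k(y,y')\}$.
\item[(ii)] If $\zeta\in\C$ and $|\zeta|(e^{k(z,x)}-1)<1$, then $z+\zeta(x-z)\in D$.
\item[(iii)] We have $1+\|x\|\le Ce^{k(z,x)}(1+\|z\|)$, where $C$ depends only on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because $(x,y)\mapsto(1-\eps)x+\eps y$ maps $D\times D$ holomorphically into $D$.

Let $\mathscr L$ be the set of complex affine functions $L$ with $L(D)\subset\Pi$. By the separation theorem, a point lies in $D$ if and only if every $L\in\mathscr L$ maps it into $\Pi$. The Schwarz-Pick lemma gives
\[
|L(x)-L(z)|\le(e^{k(z,x)}-1)\Re L(z),\qquad L\in\mathscr L.
\]
This proves (ii), and also $|L(x)|\le e^{k(z,x)}|L(z)|$. Since $D$ contains no complex line, $\mathscr L$ contains $n$ functions with linearly independent linear parts. Applying the last inequality to them yields (iii).
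\end{proof}

The limit defining $\lambda$ exists by subadditivity. From $k(F_s(z),F_s(x))\le k(z,x)$ and (iii) we see that $\lambda$ and $\omega$ are independent of $z$ and that $0\le\omega\le\lambda<\infty$.

For bounded domains, the next lemma is \cite[Proposition 4.3]{RS96}.

\begin{lemma}\label{lem:gen}
If $f:D\to D$ is holomorphic, then $f-I\in\G(D)$.
\end{lemma}

\begin{proof}
The maps $g_\eps=I+\eps(f-I)$, $0\le\eps\le1$, send $D$ into itself. Fix $z\in D$ and choose $C$ with $k(z,g_\eps(z))\le C\eps$ for small $\eps$. If the solution $u$ of $u'=f(u)-u$, $u(0)=z$, exists on $[0,s]$, then the Euler approximations $g_{s/m}^{\circ m}(z)$ converge to $u(s)$. As $k(z,g_{s/m}^{\circ m}(z))\le m\,k(z,g_{s/m}(z))$, we get $k(z,u(s))\le Cs$. So $u$ stays in a compact subset of $D$ on bounded time intervals, and hence exists for all $s\ge0$.
\end{proof}

\begin{definition}
A \textit{geodesic pair} $(\gamma,\psi)$ consists of holomorphic maps $\gamma:\Sigma\to D$ and $\psi:D\to\Sigma$ with $\psi\circ\gamma=I$. For $r\in\R$ and $v,x\in\C^n$ we put
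\[
\ell_r(v)=\Re\big(\psi'(\gamma(r))\cdot v\big)\qquad\text{and}\qquad a(r,x)=\ell_r(\gamma(r)-x).
\]
\end{definition}

Since $\ell_r(\gamma'(r))=1$, the function $a(r,\cdot)$ is real affine and non-constant. Moreover,
\begin{equation}\label{calib}
k(\gamma(r),\gamma(r'))=|r-r'|\qquad\text{and}\qquad \Re\psi(y)-\Re\psi(x)\le k(x,y)
\end{equation}
for $r,r'\in\R$ and $x,y\in D$. By the Arzel\`a-Ascoli theorem, every sequence of geodesic pairs with a common point $\gamma(0)$ has a subsequence converging locally uniformly to a geodesic pair.

\begin{theorem}[Lempert]\label{thm:Lempert}
For distinct points $z,p\in D$ there is a geodesic pair with $\gamma(0)=z$ and $\gamma(k(z,p))=p$.
\end{theorem}

See \cite{Lem81}, \cite{Lem82} and \cite[Chapter 2.6]{Aba89} for bounded convex domains. The general case follows by exhausting $D$ with such domains and passing to a convergent subsequence.

Generators were studied through their projections onto complex geodesics by Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCDM10}. Part (ii) below is a form of their dissipativity condition which needs no smoothness of $k$.

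\begin{lemma}\label{lem:mono}
Let $(\gamma,\psi)$ be a geodesic pair and let $x,y\in D$.
\begin{enumerate}
\item[(i)] If $k(x,y)\le r'-r$, then $a(r,x)\le a(r',y)$.
\item[(ii)] For $G\in\G(D)$, the function $r\mapsto\ell_r(G(\gamma(r)))$ is non-increasing.
\item[(iii)] We have $|a(r,x)|\le2(e^{k(\gamma(r),x)}-1)$.
\item[(iv)] The number $c=c(\gamma,\psi):=\sup_{\R\times D}a$ lies in $[1,\infty]$, and $a(r,x)\to c$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:convex} (i) and \eqref{calib},
\[
\Re\psi\big((1-\eps)\gamma(r')+\eps y\big)-\Re\psi\big((1-\eps)\gamma(r)+\eps x\big)\le r'-r,\qquad0\le\eps\le1,
\]
with equality for $\eps=0$. So the derivative of the left side at $\eps=0$, which is $a(r,x)-a(r',y)$, is non-positive.

(ii) For $r\le r'$, differentiate $\Re\psi(F_\eps(\gamma(r')))-\Re\psi(F_\eps(\gamma(r)))\le r'-r$ in the same way.

(iii) Apply the Schwarz-Pick lemma to $\zeta\mapsto\psi(\gamma(r)+\zeta(x-\gamma(r)))$ on the disk given by Lemma \ref{lem:convex} (ii).

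(iv) The convergence follows from (i). For $L\in\mathscr L$, the Schwarz-Pick lemma gives $|(L\circ\gamma)'(0)|\le\Re L(\gamma(0))$. Hence $x_\delta=\gamma(0)-\delta\gamma'(0)\in D$ for $0<\delta<1$, and $c\ge a(0,x_\delta)=\delta$.
\end{proof}

\section{Existence of nonlinear resolvents and Loewner chains}\label{sec:exist}

\begin{definition}
Let $0<S\le\infty$ and let $(f_t)_{0\le t<S}$ be a family of holomorphic self-maps of $D$ with $f_0=I$, continuous in $t$ for locally uniform convergence. It is a \textit{decreasing Loewner chain} if each $f_t$ is univalent and $f_t(D)\subset f_s(D)$ for $s\le t$. It is a \textit{solution} of \eqref{pde} if that equation holds for all $t\in[0,S)$ and $z\in D$.
\end{definition}

A solution is of class $C^1$ in $(t,z)$, because the right side of \eqref{pde} is continuous. For a convex domain $D$ and $G\in\G(D)$ we write
\[
\varphi_t=I-tG\qquad\text{and}\qquad D_t=\{z\in D:\varphi_t(z)\in D\}.
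\]
The sets $D_t$ are open, and by convexity they decrease with $t$. The set of $t$ with $D_t\ne\emptyset$ is open in $[0,\infty)$, so it equals $[0,T)$.

The next inequality is known for the Hilbert ball \cite{RS97} and for bounded strongly convex domains with smooth boundary \cite{BCDM10}.

\begin{lemma}\label{lem:expand}
Let $D$ be a convex domain containing no complex line and let $G\in\G(D)$. Then $k(z,z')\le k(\varphi_t(z),\varphi_t(z'))$ for all $t\ge0$ and $z,z'\in D_t$.
\end{lemma}

\begin{proof}
Put $w=\varphi_t(z)$, $w'=\varphi_t(z')$ and $R=k(z,z')$, and suppose that $k(w,w')<R$. Take a geodesic pair with $\gamma(0)=z$ and $\gamma(R)=z'$. For all $x$ near $w$, Lemma \ref{lem:mono} (i) and (ii) give
\[
a(0,x)\le a(R,w')=t\,\ell_R(G(z'))\le t\,\ell_0(G(z))=a(0,w).
\]
But a non-constant affine function has no local maximum.
\end{proof}

As in \cite[Theorem 4.7]{HSS24}, uniqueness for \eqref{pde} comes from the fact that its characteristics are straight lines.

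\begin{lemma}\label{lem:char}
Let $D$ be any convex domain and let $(f_t)_{0\le t<S}$ solve \eqref{pde}. Then $f_t(\varphi_t(z))=z$ for all $t<S$ and $z\in D_t$.
\end{lemma}

\begin{proof}
The function $y(s)=f_s(\varphi_s(z))$ is defined on $[0,t]$ and satisfies
\[
y'(s)=f_s'(\varphi_s(z))\cdot\big(G(y(s))-G(z)\big),\qquad y(0)=z.
\]
The only solution of this initial value problem is the constant $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(1) For $t\ge T$ we have $D_t=\emptyset$, which is the second assertion. Let $t<T$. By Lemma \ref{lem:expand}, $\varphi_t$ is injective on $D_t$. So it maps $D_t$ biholomorphically onto a non-empty open subset of $D$.

This subset is also closed in $D$. Indeed, let $z_j\in D_t$ and $\varphi_t(z_j)\to w\in D$. By Lemma \ref{lem:expand}, $(z_j)$ is a Cauchy sequence for $k$. It converges to some $z\in D$, and $\varphi_t(z)=w$. Hence $\varphi_t(D_t)=D$, and $J_t=(\varphi_t|_{D_t})^{-1}$ has the required properties.

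(2) The maps $J_t$ are univalent and their images $D_t$ decrease. By the implicit function theorem and the uniqueness in (1), $J_t(w)$ is a smooth function of $(t,w)\in[0,T)\times D$. Differentiating $J_t-tG\circ J_t=I$ gives
\[
J_t'=(I-tG'\circ J_t)^{-1}\qquad\text{and}\qquad\frac{\partial J_t}{\partial t}=(I-tG'\circ J_t)^{-1}\cdot(G\circ J_t).
\]
So $(J_t)$ is a decreasing Loewner chain and solves \eqref{pde}.

If $(f_t)_{0\le t<S}$ is a solution, then $f_t=J_t$ for $t<\min\{S,T\}$ by Lemma \ref{lem:char}. If $S>T$, then letting $t\uparrow T$ gives $\varphi_T\circ f_T=I$, which contradicts $D_T=\emptyset$.
\end{proof}

\begin{remark}
For $0<t<T$, the map $G\circ J_t=(J_t-I)/t$ is a generator by Lemma \ref{lem:gen}. So, as in the bounded case, the resolvents satisfy a Loewner equation driven by a Herglotz vector field.
\end{remark}

\begin{example}\label{ex:line}
Suppose that a convex domain $D$ contains a complex line with direction $v$. Then $D+\C v=D$. Choose a linear form $L$ with $L(v)=1$. The map $G(z)=L(z)v$ generates the semigroup $F_s(z)=z+(e^s-1)L(z)v$, and $D_t=D$ for all $t$, so that $T=\infty$. However, $\varphi_1(D)\subset\ker L$, so there is no resolvent at time $1$. Since $\varphi_1$ is not injective, Lemma \ref{lem:char} shows that \eqref{pde} has no solution on $[0,\infty)$.
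\end{example}

\section{Growth of the semigroup}\label{sec:growth}

In this section, $D\subset\C^n$ is a convex domain containing no complex line.

\subsection{A uniform bound for geodesic pairs}

On a plane sector of angle $\alpha$, the geodesic $\gamma(\sigma)=e^{\alpha\sigma/\pi}$ has $c=\pi/\alpha$. On the strip, $\gamma(\sigma)=\sigma$ has $c=\infty$. So $\pi/c$ can be regarded as the opening angle of $D$ seen from $\gamma$. The following lemma says that the positive angles of a given domain do not accumulate at $0$.

\begin{lemma}\label{lem:gap}
There is a constant $M=M(D)\ge1$ such that every geodesic pair satisfies either $c\le M$ or $c=\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of geodesic pairs with $c<\infty$. We may assume that it is not empty. The objects belonging to $P\in\Gamma$ are denoted by $\gamma_P$, $a_P$ and $c_P$. For $N\in\N$, consider the matrix with rows and columns indexed by $\Gamma\times\Z$ and with entries
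\[
A_N(P,j;Q,m)=c_P-a_P\big(N+j,\gamma_Q(N+m)\big)\ge0.
\]
Each entry is the value of a real affine function on $\C^n$, determined by the row, at a point determined by the column. Hence $A_N$ has rank at most $2n+1$.

By Lemma \ref{lem:mono} (i) and \eqref{calib}, the entries are non-increasing in $N$. Their limits depend only on $P$, $Q$ and $m-j$, and we denote them by $B_{PQ}(m-j)$. The limit matrix again has rank at most $2n+1$, as all its minors of order $2n+2$ vanish. Lemma \ref{lem:mono} (iv) and (iii) give
\begin{gather}
0\le B_{PQ}(-j)\le c_P-a_P(j,\gamma_Q(0))\to0\qquad\text{as }j\to\infty,\label{decay}\\
|B_{PP}(m)-c_P|\le2(e^m-1)\qquad\text{for }m\ge0.\label{flat}
\end{gather}

Let $V$ be the real vector space spanned by the rows $u_{P,j}:(Q,m)\mapsto B_{PQ}(m-j)$. It has finite dimension. The shift $(Uu)(Q,m)=u(Q,m+1)$ maps $V$ into itself, since $Uu_{P,j}=u_{P,j-1}$. By \eqref{decay}, every $u\in V$ satisfies $u(Q,m)\to0$ as $m\to-\infty$, for each $Q$. Therefore $1$ is not an eigenvalue of $U$ on $V$, and the characteristic polynomial $\chi(X)=\sum_m\chi_mX^m$ of $U|_V$ satisfies $\chi(1)\ne0$.

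By the Cayley-Hamilton theorem, $\chi(U)u_{P,0}=0$. Evaluating at $(P,0)$ gives $\sum_m\chi_mB_{PP}(m)=0$. Together with \eqref{flat}, this implies
\[
|\chi(1)|\,c_P\le2\sum_m|\chi_m|(e^m-1).
\]
As $\chi$ does not depend on $P$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}

We build a horofunction from the resolvents as $t\uparrow T$. This device goes back to Wolff's lemma, see \cite{Aba89}. Gaubert and Vigeral \cite{GV12} used it to estimate escape rates of non-expansive maps. Lemma \ref{lem:gap} will let us compare the horofunction with the Euclidean norm.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $M$ be the constant from Lemma \ref{lem:gap}. We may assume that $T<\infty$ and, after a translation, that $0\in D$.

Step 1 (The horofunction): Choose $t_j\uparrow T$ and put $p_j=J_{t_j}(0)$, so that $p_j=t_jG(p_j)$. A limit point of $(p_j)$ in $D$ would lie in $D_T=\emptyset$. Hence $k(0,p_j)\to\infty$. The functions
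\[
h_j(x)=k(0,p_j)-k(x,p_j)
\]
vanish at $0$ and are $1$-Lipschitz for $k$. After passing to a subsequence, they converge locally uniformly to a function $h$ with the same properties.

Step 2 (Supporting geodesic pairs): We claim that for each $z\in D$ there is a geodesic pair with $\gamma(0)=z$ and
\begin{equation}\label{support}
h\le h(z)+\Re\psi\ \text{ on }D,\qquad\ell_0(G(z))\ge1/T,\qquad\ell_0(z)\le M.
\end{equation}
Put $R_j=k(z,p_j)$, so that $R_j\to\infty$. Take geodesic pairs $(\gamma_j,\psi_j)$ with $\gamma_j(0)=z$ and $\gamma_j(R_j)=p_j$, and denote the associated functions by $\ell^j_r$ and $a_j$. A subsequence converges to a geodesic pair $(\gamma,\psi)$. By \eqref{calib},
\[
h_j(x)-h_j(z)=R_j-k(x,p_j)\le\Re\psi_j(x),
\]
which gives the first inequality in \eqref{support}. For $r\le R_j$, Lemma \ref{lem:mono} (i) and (ii) show that
\[
a_j(r,0)\le a_j(R_j,0)=t_j\,\ell^j_{R_j}(G(p_j))\le t_j\,\ell^j_0(G(z)).
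\]
Letting first $j\to\infty$ and then $r\to\infty$, we obtain $1\le c\le T\ell_0(G(z))$. This proves the second inequality. It also shows that $c$ is finite. Hence $\ell_0(z)=a(0,0)\le c\le M$ by Lemma \ref{lem:gap}.

Step 3 (Integration): Let $x(s)$ be a $C^1$ curve in $D$. Then $h\circ x$ is locally Lipschitz. Suppose that it is differentiable at an interior point $s_0$, and take the pair from Step 2 for $z=x(s_0)$. The function $(h-\Re\psi)\circ x$ has a maximum at $s_0$, so $(h\circ x)'(s_0)=\ell_0(x'(s_0))$.

For $x(s)=F_s(0)$, this derivative is at least $1/T$ by \eqref{support}. Therefore
\begin{equation}\label{lower}
k(0,F_s(0))\ge h(F_s(0))\ge s/T,\qquad s\ge0,
\end{equation}
and so $\lambda\ge1/T$.

For $x(s)=e^sy$ with $y\in D$ and $s\le0$, the derivative is at most $M$. Hence $h(y)\le h(\delta y)+M\log(1/\delta)$ for $0<\delta\le1$. Let $D$ contain the closed Euclidean ball of radius $\rho$ about $0$, and let $C$ be the maximum of $h$ on this ball. Choosing $\delta=\rho/(\rho+\|y\|)$ gives
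\[
h(y)\le C+M\log(1+\|y\|/\rho),\qquad y\in D.
\]
With $y=F_s(0)$ and \eqref{lower}, we conclude that $M\omega\ge1/T$.
\end{proof}

\section{Domains without sectors}\label{sec:sector}

\begin{lemma}\label{lem:sector}
Let $D\subset\C^n$ be a convex domain containing no complex line. If some semigroup on $D$ has $\omega>0$, then $D$ contains a sector.
\end{lemma}

\begin{proof}
Fix $z\in D$ and $0<\beta<\omega$, and put $x_m=F_m(z)$ and $d=k(x_0,x_1)$. The sequence $e^{-\beta m}\|x_m\|$ is unbounded. So there are indices $m_j\to\infty$ at which it exceeds all its earlier values, and then
\[
\|x_{m_j-l}\|\le e^{-\beta l}\|x_{m_j}\|,\qquad0\le l\le m_j.
\]
After passing to a diagonal subsequence, $x_{m_j-l}/\|x_{m_j}\|$ converges to some $y_l\in C_D$ for each $l\ge0$. We have $\|y_0\|=1$ and $y_l\to0$.

Since $k(x_{m_j},x_{m_j-l})\le ld$, Lemma \ref{lem:convex} (ii) shows that $x_{m_j}+\zeta(x_{m_j-l}-x_{m_j})\in D$ for $|\zeta|<e^{-ld}$. Dividing by $\|x_{m_j}\|$ and letting $j\to\infty$, we see that $y_l-y_0$ belongs to
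\[
E=\{v\in\C^n:\ y_0+\zeta v\in C_D\text{ for all sufficiently small }\zeta\in\C\}.
\]
As $C_D$ is convex, $E$ is a complex linear subspace of $\C^n$. In particular it is closed, and letting $l\to\infty$ gives $y_0\in E$. Thus the cone $C_D$ contains $(1+\zeta)y_0$ for all small $\zeta$. It therefore contains a sector, and so does $D\supset z+C_D$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $D\subset\C^n$ be a convex domain which contains a sector but no complex line. Then there exists $G\in\G(D)$ with $T(G)\le1$.
\end{lemma}

\begin{proof}
We may assume that $0\in D$. There are $v\ne0$ and a plane sector $W=\{\zeta\ne0:|\arg\zeta|<\eps\}$ with $Wv\subset C_D\subset D$. Let $d$ be the hyperbolic distance of $1$ and $1/2$ in $W$, and put $R_j=k(0,jv)$ and $R_j'=k(0,jv/2)$. Then $R_j\to\infty$. Since $\zeta\mapsto j\zeta v$ maps $W$ into $D$, we also have $R_j'\ge R_j-d$.

By Theorem \ref{thm:Lempert}, applied to two different pairs of points, there are holomorphic maps $g_j:\Pi\to D$ and $\tau_j:D\to\Pi$ with
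\[
g_j(1)=0,\qquad g_j(e^{R_j})=jv,\qquad\tau_j(0)=1,\qquad\tau_j(jv/2)=e^{R_j'}.
\]
Along a subsequence they converge locally uniformly to maps $g:\Pi\to D$ and $\tau:D\to\Pi$. The self-map $H_j(\xi)=\tau_j(g_j(\xi)/2)$ of $\Pi$ sends $e^{R_j}$ to $e^{R_j'}$. By the Schwarz-Pick lemma,
\[
\frac{e^{R_j'}\,|1-e^{-R_j'}H_j(\xi)|^2}{\Re H_j(\xi)}\le\frac{e^{R_j}\,|1-e^{-R_j}\xi|^2}{\Re\xi}.
\]
In the limit we obtain
\begin{equation}\label{julia}
\Re\tau(g(\xi)/2)\ge e^{-d}\Re\xi,\qquad\xi\in\Pi.
\end{equation}

Let $G(z)=g(2e^d\tau(z))-z$. This is a generator by Lemma \ref{lem:gen}. Suppose that $z-G(z)=0$ for some $z\in D$, and put $\xi=2e^d\tau(z)$. Then $z=g(\xi)/2$, and \eqref{julia} gives $\Re\xi\ge2\Re\xi$, which is impossible. So \eqref{res} has no solution for $t=1$ and $w=0$, and $T\le1$ by Theorem \ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
Assume (a). Then $D$ contains no complex line. Every generator has $\omega=0$ by Lemma \ref{lem:sector}, and hence $T=\infty$ by Theorem \ref{thm:growth}. Now Theorem \ref{thm:exist} yields (b), (c) and the last assertion.

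Assume that $D$ contains a sector. If $D$ contains a complex line, then (b) and (c) fail by Example \ref{ex:line}. Otherwise they fail by Lemma \ref{lem:bad} and Theorem \ref{thm:exist}.
\end{proof}

\section{Time of existence and growth rate}\label{sec:plane}

\subsection{Plane domains}

We use two classical facts, see \cite{BP78} and \cite{BCDM20}. By the Berkson-Porta formula, the generator $q$ of a semigroup on $\Pi$ with Denjoy-Wolff point $\infty$ satisfies $\Re q\ge0$. By the Julia-Wolff-Carath\'eodory theorem, there is then a number $b\ge0$ with
\begin{equation}\label{jwc}
\Re q(\xi)\ge b\Re\xi\ \text{ on }\Pi\qquad\text{and}\qquad q(\xi)/\xi\to b\ \text{ as }\xi\to\infty\text{ non-tangentially}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
If $\alpha=0$, then $\omega=0$ by Lemma \ref{lem:sector}. If $G\equiv0$ or the Denjoy-Wolff point is finite, then the orbits are bounded and again $\omega=0$. In these cases $T=\infty$ by Theorem \ref{thm:growth}. So assume that $\alpha>0$ and that the Denjoy-Wolff point is $\infty$.

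Step 1 (The Riemann map): After an affine change of coordinates, $0\in\partial D$ and $C_D=\{|\arg z|\le\alpha/2\}\cup\{0\}$. Then $D$ contains the interior of $C_D$, and $\overline D$ does not meet the negative real axis. As $D$ is a Jordan domain in the Riemann sphere, there is a conformal map $\Phi:\Pi\to D$ which extends to a homeomorphism of the closures with $\Phi(0)=0$ and $\Phi(\infty)=\infty$.

When $z\to\infty$ in $\partial D$, all limit points of $z/|z|$ lie in $C_D$ but not in its interior. The two arcs of $\partial D\setminus\{0\}$ lie on different sides of the real axis. Hence $\arg\Phi(iy)\to\pm\alpha/2$ as $y\to\pm\infty$. By the Poisson formula, the bounded harmonic function $\arg\Phi(\xi)-(\alpha/\pi)\arg\xi$ tends to $0$ as $\xi\to\infty$ in $\Pi$. The interior gradient estimate for harmonic functions now gives
\begin{equation}\label{riemann}
\frac{\xi\Phi'(\xi)}{\Phi(\xi)}\to\frac\alpha\pi\qquad\text{as }\xi\to\infty\text{ non-tangentially}.
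\end{equation}

Step 2 (The rates): The conjugated semigroup on $\Pi$ has the generator $q=(G\circ\Phi)/\Phi'$, which satisfies \eqref{jwc}. Let $\xi(s)$ be its orbit starting at a real point $x>0$. By the Schwarz-Pick lemma, the hyperbolic speed $|\xi'(s)|/\Re\xi(s)$ is at most $|q(x)|/x$. Letting $x\to\infty$, we get $\lambda\le b$. On the other hand, $\Re\xi(s)\ge xe^{bs}$ by \eqref{jwc}. Thus $\lambda=b$. If $b=0$, then $\omega=0$ and $T=\infty$, as claimed.

Let $b>0$. Then $|\xi'(s)|\le C\Re\xi(s)\le(C/b)\Re\xi'(s)$ with $C=|q(x)|/x$, so $\xi(s)\to\infty$ non-tangentially. By \eqref{jwc} and \eqref{riemann},
\begin{equation}\label{ratio}
\frac{G(\Phi(\xi))}{\Phi(\xi)}\to\frac{\alpha b}\pi\qquad\text{as }\xi\to\infty\text{ non-tangentially}.
\end{equation}
Therefore $\frac{d}{ds}\log|\Phi(\xi(s))|\to\alpha b/\pi$, and $\omega=\alpha b/\pi$.

Step 3 (The time of existence): Let $t<1/\omega$. By \eqref{ratio}, we have $\varphi_t(\Phi(x))=\Phi(x)(1-t\omega+o(1))$ as $x\to+\infty$. The argument of this number tends to $0$, so it lies in $D$ for large $x$. Hence $T\ge1/\omega$.

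Conversely, let $z=\Phi(x+iy)\in D_t$ and $w=\varphi_t(z)$. Consider the geodesic pair given by $\gamma(\sigma)=\Phi(xe^\sigma+iy)$ and $\psi=\gamma^{-1}$. By \eqref{riemann},
\[
c=\lim_{r\to\infty}\Re\frac{\gamma(r)-w}{\gamma'(r)}=\frac\pi\alpha,
\]
and $\ell_0(G(z))=\Re q(x+iy)/x\ge b$ by \eqref{jwc}. Thus $tb\le t\ell_0(G(z))=a(0,w)\le\pi/\alpha$, which shows that $T\le1/\omega$.
\end{proof}

\subsection{Higher dimensions}

Neither of the two inequalities in $T=1/\omega$ holds in general.

\begin{example}\label{ex:long}
On $D=\Pi\times\Sigma$, the map $G(z_1,z_2)=(e^{z_2},1)$ is a generator with
\[
F_s(z)=\big(z_1+(e^s-1)e^{z_2},\,z_2+s\big)\qquad\text{and}\qquad J_t(w)=\big(w_1+te^{w_2+t},\,w_2+t\big).
\]
Here $\lambda\ge\omega=1$, but $T=\infty$.
\end{example}

\begin{example}\label{ex:short}
We construct a convex cone $D\subset\C^3$ without complex lines and a generator on it with $T<1/\omega$. Let $\eps=1/100$. Using principal branches, put $\theta(x)=\sqrt x\,(1+\eps\sin\log x)$ and
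\[
K_z(\xi)=\sqrt\xi\,(z_1+z_2\cos\log\xi+z_3\sin\log\xi),\qquad g(\eta)=\sqrt\eta\,(1,\ \eps\sin\log\eta,\ -\eps\cos\log\eta)
\]
for $z\in\C^3$ and $\xi,\eta\in\Pi$. Then $K_z$ is linear in $z$ and
\begin{equation}\label{kernel}
K_{g(\eta)}(\xi)=\xi\,\theta(\eta/\xi).
\end{equation}
Let $D$ be the interior of the convex cone $\{z\in\C^3:K_z(\Pi)\subset\Pi\}$. It contains no complex line, as $K_v\equiv0$ only for $v=0$.

First we check that $g(\Pi)\subset D$. For $|\Im u|<\pi$ we have $|\sin u|<12$ and $|\Im\sin u|\le4|\Im u|$, so $|\arg(1+\eps\sin u)|\le|\Im u|/4$. Hence $|K_{g(\eta)}(\xi)|\ge\frac12\sqrt{|\xi\eta|}$ and
\[
|\arg K_{g(\eta)}(\xi)|\le\frac{|\arg\xi+\arg\eta|}2+\frac{|\arg\xi-\arg\eta|}4\le\frac{3\pi}8+\frac{|\arg\eta|}4<\frac\pi2.
\]
So, for fixed $\eta$, the quotient $\Re K_{g(\eta)}(\xi)/\sqrt{|\xi|}$ has a positive lower bound. Since $|K_v(\xi)|\le C\|v\|\sqrt{|\xi|}$ for all $v\in\C^3$, it follows that $g(\eta)\in D$.

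The map $(z,\xi)\mapsto K_z(\xi)$ sends $D\times\Pi$ holomorphically into $\Pi$, and $K_{g(1)}(1)=1$. By induction, the iterates $K_z^{\circ m}(1)$ have hyperbolic distance at most $k(g(1),z)$ from $1$. The bound $|K_z(\xi)|\le C\|z\|\sqrt{|\xi|}$ shows that $K_z$ is not an automorphism of $\Pi$. By the Denjoy-Wolff theorem, the iterates converge to the unique fixed point $\tau(z)\in\Pi$ of $K_z$. By Vitali's theorem, $\tau$ is holomorphic on $D$. Put $N=e^{\pi/2}$ and
\[
G(z)=g(N\tau(z))-z.
\]
This is a generator by Lemma \ref{lem:gen}. If $w=z-tG(z)\in D$, then \eqref{kernel} shows that $K_w(\tau(z))=(1+t-t\theta(N))\,\tau(z)$, and this number lies in $\Pi$. Therefore
\begin{equation}\label{shortT}
1/T\ge\theta(N)-1.
\end{equation}

It remains to find $\omega$. The integral $\int_0^\infty e^{-u}\theta(Ne^{-\nu u})\,du$ equals $\theta(N)>1$ for $\nu=0$ and tends to $0$ as $\nu\to\infty$. Choose $\nu>0$ for which it equals $1$, and let
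\[
z(s)=\int_0^\infty e^{-u}g\big(Ne^{\nu(s-u)}\big)\,du.
\]
As an average of points of $D$, $z(s)$ lies in $D$. By \eqref{kernel}, $K_{z(s)}$ fixes $e^{\nu s}$, so $\tau(z(s))=e^{\nu s}$. Hence $z'(s)=g(Ne^{\nu s})-z(s)=G(z(s))$, and $z(s)$ is an orbit. Its norm is comparable to $e^{\nu s/2}$, so $\omega=\nu/2$. Finally,
\[
\theta(Ne^{-\nu u})=\sqrt N\,e^{-\nu u/2}(1+\eps\cos\nu u)<\theta(N)\,e^{-\omega u}
\]
for almost every $u$. Integrating against $e^{-u}du$ gives $1<\theta(N)/(1+\omega)$. By \eqref{shortT}, we conclude that $\omega<\theta(N)-1\le1/T$.
\end{example}

\end{document}
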